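# An elementary proof that Josephson constrictions are aligned and positive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bibilo and Glutsyuk proved that, in the model of the overdamped Josephson junction, every constriction of the $r$-th phase-lock area lies on the line $B=r\omega$ and is positive. Their proof uses isomonodromic deformations, the Painlevé 3 equation and slow-fast asymptotics. We give a short, self-contained proof of the full theorem using only Fourier series, calculus and winding numbers. It also shows that every constriction satisfies $|A|>1+|B|$, and that every constriction curve is an analytic graph over the frequency axis.

## 1. Introduction

The overdamped Josephson junction is modelled by
$$\frac{d\phi}{dt}=-\sin\phi+B+A\cos\omega t,\qquad \omega>0 .$$
Put
$$\tau=\omega t,\quad \theta=\phi+\frac\pi2,\quad \ell=\frac B\omega,\quad \mu=\frac A{2\omega},\quad b=\frac1{2\omega}.$$
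The equation becomes
$$\theta'=2b\cos\theta+f(\tau),\qquad f(\tau)=\ell+2\mu\cos\tau. \tag{1}$$
Its rotation number is $\rho=\lim_{\tau\to\infty}\theta(\tau)/\tau$.

For fixed $\omega$, the level set $L_r=\{(B,A):\rho=r\}$ has interior points only for integer $r$ [3]. It is then called a *phase-lock area*. Each phase-lock area is a vertical chain of domains, joined at points where its horizontal section shrinks to a single point. Such points with $A\ne0$ are called *constrictions*.

**Theorem 1.** *Let $\omega>0$ and $r\in\mathbb Z$, and let $(B,A)$ be a constriction of $L_r$. Then:*

1. *(Alignment.) $B=r\omega$.*
2. *(Positivity.) There is $\varepsilon>0$ such that $(B,A')$ lies in the interior of $L_r$ whenever $0<|A'-A|<\varepsilon$.*
3. *$|A|>1+|B|$.*

### Previous results

Glutsyuk, Kleptsyn, Filimonov and Schurov [9] proved that at a constriction $\ell$ is an integer between $0$ and $r$, of the same parity as $r$. They also proved alignment for $\omega\ge1$. Glutsyuk [6] proved that each constriction is either positive or negative, and conjectured positivity.

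Parts 1 and 2 are the main result of Bibilo and Glutsyuk [1, Theorems 1.4 and 1.7], who call it the absence of "ghost constrictions". To my knowledge theirs is the only previous proof; the later papers [7, 8] cite it. They first deform a hypothetical counterexample to arbitrarily small $\omega$. This step uses Stokes data, isomonodromic deformations governed by Painlevé 3, a Riemann–Hilbert argument and Bessel asymptotics. They then exclude small $\omega$ by slow-fast analysis. Both steps depend on earlier theorems about double confluent Heun equations.

The absence of constrictions for $B-1<A<B+1$ was observed numerically in [13]. It was proved in part, for small $\omega$, in [1, §5.5].

### What is new

The main contribution is the proof in Sections 2–5. It works at the given parameter values and uses none of the results above, not even the integrality of $\ell$. It has three steps.

* At a constriction, an associated linear system has a basis $Y_+,Y_-$ of solutions with one-sided Fourier series.
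* The solution $Y_+=(u,v)$ extends to the unit disc, and $|u|<|v|$ there. A winding number then gives $r=\ell$.
* The $\mu$-derivative of the period map is given by a Hermitian form with opposite signs on $Y_+$ and $Y_-$. This gives positivity.

Part 3 of Theorem 1 appears to be new. So does Theorem 2 in Section 6, which is not needed for Theorem 1.

Several ingredients are borrowed, and all are proved below in the form needed. The linearization of (1) is well known [3, 5]; system (2) is the linear system of [1], restricted to the unit circle. The relation between constrictions, entire solutions and three-term recurrences is due to Buchstaber and Tertychnyi [4]; see also [2]. The discrete Wronskian argument in Lemma 1 follows Ince's argument for Mathieu's equation [10]. The first-contact argument in Lemma 3 was suggested by Jack's lemma [11].

## 2. Preliminaries

### The period map

Let $\theta(\tau;x)$ be the solution of (1) with $\theta(0;x)=x$, and put
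$$D(x)=\theta(2\pi;x)-x-2\pi r .$$
The function $D$ is $2\pi$-periodic in $x$, smooth in $x$ and the parameters, and strictly increasing in $B$. We have $\rho=r$ if and only if $D$ has a zero.

If $D\equiv0$, then any change of $B$ removes all zeros of $D$. If $D$ has a zero but $D\not\equiv0$, then a small change of $B$ in a suitable direction makes $D$ take both signs. This gives the standard characterization (cf. [9, Proposition 2.2]):
$$(B,A)\text{ is a constriction of }L_r\iff A\neq0\text{ and }D\equiv0 .$$

Replacing $\theta(\tau)$ by $\theta(\tau+\pi)$ changes the sign of $A$. Replacing it by $\pi-\theta(\tau+\pi)$ changes the signs of $B$ and $\rho$. So we assume from now on that
$$\ell\ge0,\qquad \mu>0 .$$

### The linear system

Consider the two-dimensional space of complex solutions $Y=(u,v)$ of
$$u'=-i(fu+bv),\qquad v'=ibu. \tag{2}$$
Put $F(\tau)=\ell\tau+2\mu\sin\tau$, so that $F'=f$. The following facts are checked by differentiation.

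**(a)** The quantity $H(Y)=|v|^2-|u|^2$ does not depend on $\tau$.

**(b)** If $Y$ is a solution, so is $Y^*=e^{-iF}(\bar v,\bar u)$. Moreover, $Y^{**}=Y$ and $H(Y^*)=-H(Y)$. Since $(Y\pm Y^*)^*=\pm(Y\pm Y^*)$, it follows that $H(Y\pm Y^*)=0$.

**(c)** Call a nonzero solution *null* if $H(Y)=0$. For a null solution, $|u|=|v|$ never vanishes, and $v/u=e^{i\theta}$ for a real solution $\theta$ of (1). Also,
$$(|v|^2)'=2b\sin\theta\,|v|^2 .$$

In Sections 3–5, the point $(B,A)$ is a constriction of $L_r$.

## 3. Fourier series

**Lemma 1.** *All solutions of (2) are $2\pi$-periodic. Their Fourier coefficients satisfy*
$$(n+\ell)u_n+\mu(u_{n-1}+u_{n+1})+bv_n=0,\qquad nv_n=bu_n. \tag{3}$$
*In particular, $u_0=0$. There is a basis $Y_+,Y_-$ of solutions with real Fourier coefficients such that*

* *$Y_+$ has $u_1=1$, and $u_n=v_n=0$ for $n<0$;*
* *$Y_-$ has $u_{-1}=1$, and $u_n=v_n=0$ for $n>0$.*

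*Proof.* Let $M$ be the monodromy matrix of (2), so that $Y(2\pi)=MY(0)$. Since $D\equiv0$, fact (c) shows that every vector $(1,e^{ix})$ is an eigenvector of $M$. Hence $M$ is scalar. By (a), the scalar is $e^{2\pi i\alpha}$ for some $\alpha\in[0,1)$. Thus every solution has an expansion
$$Y=\sum_{n\in\alpha+\mathbb Z}(u_n,v_n)e^{in\tau},$$
with coefficients decaying faster than any power of $|n|$. Substitution in (2) gives (3) for $n\in\alpha+\mathbb Z$. For $n\ne0$ we can eliminate $v_n=bu_n/n$:
$$d_nu_n+\mu(u_{n-1}+u_{n+1})=0,\qquad d_n=\ell+n+\frac{b^2}{n}. \tag{4}$$

Suppose that $\alpha\ne0$. Then (4) holds for all $n\in\alpha+\mathbb Z$. For any two solutions $Y,\hat Y$, the Wronskian $u_n\hat u_{n+1}-u_{n+1}\hat u_n$ is therefore independent of $n$. It tends to $0$, so it vanishes. Hence the sequences $(u_n)$ and $(\hat u_n)$ are linearly dependent, and so are $Y$ and $\hat Y$. This is impossible, since the solution space is two-dimensional. Thus $\alpha=0$.

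For $n=0$, equations (3) say that
$$u_0=0,\qquad v_0=-\frac\mu b(u_1+u_{-1}). \tag{5}$$
By (4), each $u_n$ with $n>0$ is then a fixed real multiple of $u_1$, and each $u_n$ with $n<0$ is a fixed real multiple of $u_{-1}$. So the linear map $Y\mapsto(u_1,u_{-1})$ is injective, and hence is an isomorphism onto $\mathbb C^2$. Let $Y_+$ and $Y_-$ be the preimages of $(1,0)$ and $(0,1)$. ∎

Write $\langle\cdot\rangle$ for the mean over a period. We use two Hermitian forms on the solution space, evaluated by Parseval's identity and (3):
$$Q(Y)=\langle 2\cos\tau\,|u|^2\rangle=2\operatorname{Re}\sum_n u_n\bar u_{n+1},\qquad
R(Y)=\langle u\bar v\rangle=b\sum_{n\ne0}\frac{|u_n|^2}{n}. \tag{6}$$

**Lemma 2.** *We have $Q(Y_+)<0$ and $2\mu>\ell+2b$.*

*Proof.* Let $Y_+=(u,v)$. Multiply (4) by $u_n$ and sum over $n\ge1$. Since $d_n\ge\ell+2b$ for $n\geq 1$, we obtain
$$0<(\ell+2b)\langle|u|^2\rangle\le\sum_{n\ge1}d_nu_n^2=-\mu Q(Y_+)<2\mu\langle|u|^2\rangle .$$
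The last inequality holds because $-\cos\tau<1$ almost everywhere. ∎

Multiplying $2\mu>\ell+2b$ by $\omega$ gives $A>B+1$. This proves part 3 of Theorem 1.

## 4. Alignment

Regard the components of $Y_+$ as functions of $z=e^{i\tau}$. The series
$$u(z)=\sum_{n\ge1}u_nz^n,\qquad v(z)=\sum_{n\ge0}v_nz^n$$
converge, with all their derivatives, on the closed unit disc. By (3), for $0<|z|\le1$,
$$z\frac{du}{dz}=-gu-bv,\qquad z\frac{dv}{dz}=bu,\qquad\text{where } g(z)=\ell+\mu\Big(z+\frac1z\Big). \tag{7}$$

**Lemma 3.** *We have $|u(z)|<|v(z)|$ for $|z|\le1$. In particular, $H(Y_+)>0$.*

*Proof.* Put $h=|v|^2-|u|^2$ and $z=se^{i\tau}$. On holomorphic functions, $s\partial_s=z\,d/dz$ and $\partial_\tau=iz\,d/dz$. So (7) gives
$$s\,\partial_sh=2(\operatorname{Re}g)\,|u|^2+4b\operatorname{Re}(u\bar v), \tag{8}$$
$$\partial_\tau h=-2(\operatorname{Im}g)\,|u|^2=2\mu\Big(\frac1s-s\Big)\sin\tau\,|u|^2. \tag{9}$$

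We first show that $h>0$ on the segment $[0,1]$. By (5), $h(0)=\mu^2/b^2>0$. Suppose that $h$ has a first zero $s_0\in(0,1]$. Then $\partial_sh(s_0)\le0$. Also $|u(s_0)|=|v(s_0)|\ne0$, because a nonzero solution of the linear system (7) cannot vanish at $s_0$. Since $g(s_0)\ge2\mu$, equation (8) and Lemma 2 give
$$s_0\,\partial_sh(s_0)\ge4(\mu-b)\,|u(s_0)|^2>0,$$
a contradiction.

Now fix $s\in(0,1]$. By (9), $h(se^{i\tau})$ is nonincreasing for $\tau\in[-\pi,0]$ and nondecreasing for $\tau\in[0,\pi]$. Hence $h(se^{i\tau})\ge h(s)>0$. ∎

**Proof of part 1.** By Lemma 3, $v$ has no zeros in the closed disc. So the loop $v(e^{i\tau})$ has winding number $0$ about the origin. Consider the solution
$$Y_++Y_+^*=(e^{-iF}\bar V,\;V),\qquad V=v+e^{-iF}\bar u .$$
It is periodic by Lemma 1. Since $|V-v|=|u|<|v|$, the loop $V$ avoids the origin and also has winding number $0$.

This solution is null. By (c), the function $\theta=F+2\arg V$ solves (1). Therefore
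$$2\pi r=\theta(2\pi)-\theta(0)=F(2\pi)-F(0)=2\pi\ell ,$$
that is, $B=r\omega$. ∎

## 5. Positivity

**Lemma 4.** *The form $Q$ takes both signs on null solutions.*

*Proof.* The forms $Q$ and $R$ share two properties.

* They are diagonal in the basis $Y_+,Y_-$. This follows from the sums in (6), because the $u$-coefficients of $Y_+$ and $Y_-$ are supported on $n\ge1$ and $n\le-1$ respectively.
* They are invariant under $Y\mapsto Y^*$. Indeed, this map leaves $u\bar v$ unchanged and adds the constant $H(Y)$ to $|u|^2$.

Write $Y_+^*=pY_++qY_-$. Here $q\neq0$, because $H(Y_+)>0>H(Y_+^*)$. For both $S=Q$ and $S=R$, the two properties give
$$S(Y_+)=S(Y_+^*)=|p|^2S(Y_+)+|q|^2S(Y_-).$$
We know that $Q(Y_+)<0$ by Lemma 2, and that $R(Y_+)>0>R(Y_-)$ by (6). Hence
$$\frac{Q(Y_-)}{Q(Y_+)}=\frac{1-|p|^2}{|q|^2}=\frac{R(Y_-)}{R(Y_+)}<0 .$$

Finally, the parallelogram law gives
$$Q(Y+Y^*)+Q(Y-Y^*)=4Q(Y).$$
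So if $Q(Y)\neq0$, then $Q$ has the sign of $Q(Y)$ on at least one of the solutions $Y\pm Y^*$. That solution is nonzero, so it is null by (b). Apply this to $Y=Y_+$ and to $Y=Y_-$. ∎

**Proof of part 2.** Let $Y=(u,v)$ be a null solution, with $v/u=e^{i\theta(\tau;x)}$. The derivative $\xi(\tau)=\partial_\mu\theta(\tau;x)$ satisfies
$$\xi'=-2b\sin\theta\,\xi+2\cos\tau,\qquad \xi(0)=0 .$$
By (c), $(|v|^2\xi)'=2\cos\tau\,|v|^2=2\cos\tau\,|u|^2$. Integration over a period gives
$$\partial_\mu D(x)=\xi(2\pi)=\frac{2\pi\,Q(Y)}{|v|^2\big|_{\tau=2\pi}} .$$

By Lemma 4, there are points $x_1,x_2$ with $\partial_\mu D(x_1)>0>\partial_\mu D(x_2)$. At the constriction, $D(x_1)=D(x_2)=0$. Therefore
$$D(x_1)\,D(x_2)<0$$
at the parameters $(B,A')$, for every $A'\neq A$ close enough to $A$. This inequality persists in a neighbourhood of each such $(B,A')$, and it forces $D$ to have a zero. So $(B,A')$ lies in the interior of $L_r$. ∎

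This completes the proof of Theorem 1.

## 6. A by-product: the constriction curves

As $\omega$ varies, the constrictions trace out curves in $(B,A,\omega)$-space. The first assertion of [1, Conjecture 6.8], restated in [7], is that each of these curves projects bijectively onto the half-line $\omega>0$. The recurrence (4) proves this.

**Theorem 2.** *Let $\ell\ge0$ be an integer. There are real-analytic functions $0<A_1(\omega)<A_2(\omega)<\cdots$ on $(0,\infty)$ such that, for every $\omega$, the constrictions of $L_\ell$ with $A>0$ are exactly the points $(\ell\omega,A_k(\omega))$.*

*Proof.* Put $c_0=0$ and $c_n=(d_nd_{n+1})^{-1/2}$ for $n\ge1$. On square-summable sequences $(w_n)_{n\ge1}$ define
$$(Kw)_n=-c_{n-1}w_{n-1}-c_nw_{n+1}.$$
With $w_n=\sqrt{d_n}\,u_n$ and $u_0=0$, equations (4) for $n\ge1$ read $Kw=\mu^{-1}w$. By Lemma 1, $\mu^{-1}$ is therefore an eigenvalue of $K$ at every constriction of $L_\ell$ with $A>0$.

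Conversely, let $\mu^{-1}>0$ be an eigenvalue of $K$. An eigenvector gives a bounded real solution of (4) for $n\geq1$, with $u_0=0$ and, after scaling, $u_1=1$. Iterating the bound
$$|u_n|\le\frac\mu n\big(|u_{n-1}|+|u_{n+1}|\big)$$
shows that $u_n$ decays faster than any power of $n$. Put $v_0=-\mu/b$, $v_n=bu_n/n$ for $n>0$, and $u_n=v_n=0$ for $n<0$. Then (3) holds, so these coefficients define a periodic solution $Y_+$ of (2).

The proofs of Lemmas 2 and 3 use only this solution, so $H(Y_+)>0$. Hence $Y_+^*$ is linearly independent of $Y_+$. It is periodic because $\ell\in\mathbb Z$. Thus all solutions of (2) are periodic. By (c) and continuity, $\theta(2\pi;x)-x$ is a constant in $2\pi\mathbb Z$. So $(\ell\omega,2\mu\omega)$ is a constriction, and it belongs to $L_\ell$ by Theorem 1.

The operator $K$ is self-adjoint and has infinite rank. It is compact because $c_n\to0$. It is conjugate to $-K$ by $w_n\mapsto(-1)^nw_n$. Its eigenvalues are simple, since an eigenvector is determined by $w_1$. So its positive eigenvalues form an infinite sequence $\lambda_1>\lambda_2>\cdots$ tending to $0$.

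Finally, $K$ depends analytically on $b>0$ in the operator norm. Each $\lambda_k$ is continuous in $b$ by the min–max principle. It is analytic because a simple isolated eigenvalue of an analytic family of bounded operators is analytic [12, Chapter VII, §1.3]. Take $A_k=2\omega/\lambda_k$. ∎
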